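\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfencoding=auto,hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\G}{\SU(2)^2\times \textnormal{U}(1)}
\newcommand{\Aab}{A^{\textnormal{ab}}}
\newcommand{\gab}{g^{\textnormal{ab}}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{maintheorem*}{Main Theorem}

\title{$\G$-invariant $G_2$-instantons on the\\
AC limit of the $\C_7$ family: a shooting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

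\begin{document}
\maketitle

\begin{abstract}
Matthies, Nordstr\"om and Turner found a 1-parameter family of invariant
$G_2$-instantons, with gauge group $\SU(2)$ and bounded curvature, on the
asymptotically conical member of the $\C_7$ family. We give a short and
elementary proof of their theorem. In a coframe which diagonalises the
$G_2$-structure, three of the four coefficients of the connection stay positive,
and the fourth is controlled by shooting in one parameter. No invariant manifolds
or transversality arguments are needed.
\end{abstract}

\frenchspacing
\setlength{\parskip}{.25cm}

\section{Introduction}

A connection $A$ on a principal bundle over a $G_2$-manifold $(M,\varphi)$ is
called a $G_2$-instanton when its curvature satisfies
\begin{equation}\label{eq:inst}
F_A\wedge{*}\varphi=0.
\end{equation}
Donaldson and Thomas \cite{DT98}, and later Donaldson and Segal \cite{DS11},
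proposed counting such connections to obtain invariants of $G_2$-manifolds.
Examples are most accessible when a group acts with cohomogeneity one, since
\eqref{eq:inst} is then a system of ODEs. On $S^3\times\R^4$ this approach has
been taken by Clarke \cite{C14}, Lotay and Oliveira \cite{LO18}, and Stein and
Turner \cite{ST23,ST24}.

This paper concerns the asymptotically conical (AC) $G_2$-manifold $M_{1,1}$ of
Foscolo, Haskins and Nordstr\"om \cite{FHN}, the AC limit of the $\C_7$ family.
Its metric is not explicit. Matthies, Nordstr\"om and Turner \cite{MNT}
constructed irreducible instantons on it by methods from dynamical systems; see
also Turner's thesis \cite{T}. We know of no other proof of their theorem. Our
goal is to give one which uses only differential inequalities and the
connectedness of an interval.

\subsubsection*{Plan of the Paper}

Section \ref{sec:prel} describes $M_{1,1}$ and its $\SU(2)$-bundles $P_j$, for
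odd $j$. It also states what we take from \cite{FHN}: the existence of the
$G_2$-structure and its behaviour at the singular orbit and at infinity. Section
\ref{sec:eq} derives the ODEs, and Section \ref{sec:init} solves them near the
singular orbit. These two sections recover the set-up of \cite{MNT} by direct
calculation, so that no result of that paper is assumed. Section \ref{sec:sols}
proves the following theorem of \cite{MNT}, whose precise form is Theorem
\ref{thm:main}.

\begin{maintheorem*}
On each bundle $P_j\to M_{1,1}$, the abelian instanton $\Aab$ of
\eqref{eq:abelian} deforms to a 1-parameter family of $\G$-invariant
$G_2$-instantons with full gauge group $\SU(2)$ and bounded curvature. They are
close to $\Aab$ near the singular orbit $S^2\times S^3$. At infinity they
converge to a dilation-invariant instanton on the cone, the pull-back of the
nearly K\"ahler instanton on $(S^3\times S^3)/\Z_4$.
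\end{maintheorem*}

The proof in \cite{MNT} follows $\Aab$ to a saddle point of the ODEs on the cone,
and then follows a heteroclinic orbit to a second saddle. It constructs stable
manifolds for the non-autonomous system, applies the Inclination Lemma, and
verifies two transversality conditions, one of which relies on global
inequalities for the metric.

We instead write the connection in terms of four functions $u,v,g,k$, for which
the equations visibly preserve the conditions $u,v,g>0$. For large $t$ we
consider the shrinking box
\[
0\le u\le\tfrac34,\qquad 0\le v,g\le t^{-1/2},\qquad |k-u|\le t^{-1/2}.
\]
A solution can leave only through the two faces $k-u=\pm t^{-1/2}$. Both exits
occur as $k(0)$ varies, so some solution never leaves. For that solution
$t\dot u\ge(2-3u-o(1))u$, and positivity forces $u\to\frac23$. This is the whole
existence proof. One further Gr\"onwall estimate shows that the initial data so
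obtained form a Lipschitz curve through those of $\Aab$.

Several ingredients are borrowed. The ansatz and its two initial parameters come
from \cite{MNT}, and the axis of our box is the line containing their
heteroclinic orbit. Our positivity lemma is a nonlinear relative of their
invariant sector for the linearised equations. The coframe is the one used in
\cite{LO18,ST23,ST24}. Invariant regions and comparison arguments have been
applied to other instanton ODEs in \cite{S21,ST24,CS26}. The shooting step is the
simplest case of Wa\.zewski's principle \cite{W47}, and the last estimate is of
the kind used by Levinson \cite{L48}.

\section{Preliminaries}\label{sec:prel}

\subsection{The manifold \texorpdfstring{$M_{1,1}$}{M11} and its bundles}

Throughout, $(i,l,m)$ is a cyclic permutation of $(1,2,3)$, and we often omit
wedge signs. Fix a basis of $\su(2)$ with $[E_l,E_m]=E_i$. Let $e_i,e_i'$ be the
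dual left-invariant 1-forms on the two factors of $\SU(2)^2$, so that
$de_i=-e_le_m$ and $de_i'=-e_l'e_m'$. The forms $e_i^\pm=\frac12(e_i\pm e_i')$
satisfy
\begin{equation}\label{eq:MC}
de_i^+=-e_l^+e_m^+-e_l^-e_m^-,\qquad de_i^-=-e_l^+e_m^--e_l^-e_m^+.
\end{equation}

Put $\rho(\theta)=\exp(\theta E_3)$, and let $K_{1,1}\subset\SU(2)^2$ be the
circle of elements $\kappa(\theta)=(\rho(\theta),\rho(-\theta))$. For odd $j$,
define
\[
M_{1,1}=\SU(2)^2\times_{K_{1,1}}\C,\qquad
P_j=\SU(2)^2\times_{K_{1,1}}(\C\times\SU(2))
\]
by the relation
\begin{equation}\label{eq:relation}
[x\kappa(\theta),\zeta,s]=[x,e^{2\ii\theta}\zeta,\rho(j\theta)s].
\end{equation}
The group $\SU(2)^2$ acts on the left, and the extra $\textnormal{U}(1)$ acts by
$[x,\zeta,s]\mapsto[x(\rho(\theta),\rho(\theta)),\zeta,\rho(-\theta)s]$. Write
$t=|\zeta|$. The singular orbit is $\{t=0\}\cong S^2\times S^3$. Its complement
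is the $\Z_4$-quotient of the slice $\SU(2)^2\times\R^+$ on which $\zeta=t$. We
write forms and connections on this slice, using the section $s=1$.

\subsection{The AC \texorpdfstring{$G_2$}{G2}-structure}

\begin{theorem}[{\cite[Section 4, Proposition 5.3(ii), Theorem 7.1(ii)]{FHN}}]
\label{thm:FHN}
For each $r_0>0$, the manifold $M_{1,1}$ has a complete torsion-free
$\G$-invariant $G_2$-structure
\[
\varphi=r_0^3(e_1'e_2'e_3'-e_1e_2e_3)
+d\big(a(t)(e_1e_1'+e_2e_2')+b(t)e_3e_3'\big),
\]
asymptotic to the cone over the nearly K\"ahler manifold $(S^3\times S^3)/\Z_4$,
for which $t$ is the distance to the singular orbit. Moreover:
\begin{enumerate}
\item[\textup{(i)}] $a$ extends to a smooth odd function with $\dot a(0)>0$, and
$b$ to a smooth even function with $b(0)=r_0^3$;
\item[\textup{(ii)}] $a,b=\frac{\sqrt3}{54}t^3+O(t^2)$ and
$\dot a,\dot b=\frac{\sqrt3}{18}t^2+O(t)$ as $t\to\infty$.
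\end{enumerate}
\end{theorem}

We have weakened the error terms in (ii), so that they are unaffected by a
translation of $t$. Set $(a_1,a_2,a_3)=(a,a,b)$ and
\[
c_0=2a+b-r_0^3,\qquad c_1=c_2=b+r_0^3,\qquad c_3=2a-b+r_0^3.
\]
With $\tau_0=e_1^-e_2^-e_3^-$ and $\tau_i=e_i^-e_l^+e_m^+$, we have
\[
e_ie_i'=2e_i^-e_i^+,\qquad d(e_i^-e_i^+)=\tau_0+\tau_i-\tau_l-\tau_m,\qquad
e_1e_2e_3-e_1'e_2'e_3'=2(\tau_0+\tau_1+\tau_2+\tau_3).
\]
Hence
\begin{equation}\label{eq:phi}
\tfrac12\varphi=c_0\,e_1^-e_2^-e_3^-
+\sum_{i=1}^3\big(\dot a_i\,dt\,e_i^-e_i^+-c_i\,e_i^-e_l^+e_m^+\big).
\end{equation}
These are the seven monomials of the standard $G_2$-form. None of the
coefficients can vanish for $t>0$, because $X\hook\varphi$ has rank six for every
vector $X\ne0$. They are positive for large $t$ by (ii), so
\begin{equation}\label{eq:signs}
\dot a,\ \dot b,\ c_0,\ c_1,\ c_3>0\qquad\text{for all }t>0.
\end{equation}

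\section{\texorpdfstring{$\G$-invariant $G_2$}{SU(2)xSU(2)xU(1)-invariant G2}-instanton equations}
\label{sec:eq}

Following \cite{MNT}, we consider connections
\begin{equation}\label{eq:A}
A=f(E_1\otimes e_1+E_2\otimes e_2)+f'(E_1\otimes e_1'+E_2\otimes e_2')
+E_3\otimes(g\,e_3^-+2h\,e_3^+),
\end{equation}
where $f,f',g,h$ are functions of $t$. A prime never denotes a derivative.

Identify the span of $E_1,E_2$ with $\C$, on which $\Ad_{\rho(\theta)}$ acts as
$e^{\ii\theta}$. Pulling back by right translation by $\rho(\theta)$ multiplies
$e_1+\ii e_2$ by $e^{-\ii\theta}$, and adds $d\theta$ to $e_3$ if $\theta$
varies. In particular $A$ is $\G$-invariant. By \eqref{eq:relation}, its
expression at $\zeta=te^{2\ii\theta}$, in the section $s=1$, is
\begin{equation}\label{eq:Apolar}
fe^{\ii(j-1)\theta}(e_1+\ii e_2)+f'e^{\ii(j+1)\theta}(e_1'+\ii e_2')
+E_3\otimes\big(g\,e_3^-+2h\,e_3^++(g-j)\,d\theta\big).
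\end{equation}
Since $j$ is odd, this has period $\pi$ in $\theta$. Thus $A$ is a connection on
$P_j$ over $\{t>0\}$.

We will work with the unknowns
\[
u=f+f',\qquad v=f-f',\qquad g,\qquad k=2h.
\]

\begin{proposition}\label{prop:ode}
The connection \eqref{eq:A} is a $G_2$-instanton if and only if
\begin{equation}\label{eq:ode}
\begin{aligned}
\dot u&=\dot a\left(\frac{(1-k)u}{c_1}+\frac{gv-u}{c_0}\right),&\qquad
\dot g&=2\dot b\,\frac{uv-g}{c_1},\\
\dot v&=\dot a\left(\frac{(k-1)v}{c_1}+\frac{gu-v}{c_3}\right),&
\dot k&=\dot b\left(\frac{k-u^2}{c_3}-\frac{k-v^2}{c_0}\right).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Let $X_\alpha$ be the frame dual to $dt,e_i^\pm$. Each coframe element lies in
three monomials of \eqref{eq:phi}, and each pair lies in exactly one, so the
incidence matrix is invertible. Taking logarithms, we find $\ell_\alpha>0$ with
$|\varphi_{\alpha\beta\gamma}|=\ell_\alpha\ell_\beta\ell_\gamma$ for all seven
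monomials. By \eqref{eq:signs}, $\varphi$ is the standard form in the frame
$X_\alpha/\ell_\alpha$, which is therefore orthonormal. Equation \eqref{eq:inst}
says that $F_A$ is orthogonal to every $X_\alpha\hook\varphi$. Since
$\varphi_{\alpha\beta\gamma}/(\ell_\beta\ell_\gamma)^2
=\ell_\alpha^2/\varphi_{\alpha\beta\gamma}$, it reads
\[
\sum F_{\beta\gamma}/\varphi_{\alpha\beta\gamma}=0\qquad\text{for each }\alpha,
\]
where the sum is over the three monomials containing $\alpha$.

Now $A=\sum E_i\otimes(u_ie_i^++v_ie_i^-)$ with $(u_i)=(u,u,k)$ and
$(v_i)=(v,v,g)$. By \eqref{eq:MC}, the $E_i$-component of $F_A$ is
\begin{equation}\label{eq:curv}
\begin{split}
dt\,(\dot u_ie_i^++\dot v_ie_i^-)&+(u_lu_m-u_i)e_l^+e_m^++(v_lv_m-u_i)e_l^-e_m^-\\
&+(u_lv_m-v_i)e_l^+e_m^-+(v_lu_m-v_i)e_l^-e_m^+.
\end{split}
\end{equation}
The equation belonging to $dt$ holds trivially. Those belonging to $e_i^-$ and
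$e_i^+$ are
\[
\frac{\dot u_i}{\dot a_i}=\frac{v_lv_m-u_i}{c_0}-\frac{u_lu_m-u_i}{c_i},\qquad
\frac{\dot v_i}{\dot a_i}=\frac{v_lu_m-v_i}{c_l}+\frac{u_lv_m-v_i}{c_m},
\]
and these are the equations \eqref{eq:ode}.
\end{proof}

We use two symmetries, both noted in \cite{MNT}. The gauge transformation
$s\mapsto\rho(\pi)s$ acts by
\begin{equation}\label{eq:gauge}
(u,v,g,k)\mapsto(-u,-v,g,k).
\end{equation}
Exchanging the factors of $\SU(2)^2$ and conjugating $\zeta$ sends $\varphi$ to
$-\varphi$, and so preserves \eqref{eq:inst}. This identifies $P_j$ with $P_{-j}$
and acts by $(f,f',g,h)\mapsto(f',f,-g,h)$. Solutions on $P_{-j}$ will be
labelled by the initial data of the corresponding solutions on $P_j$. We may thus
assume from now on that $j=2\nu-1$ with $\nu\ge1$.

\section{Initial Conditions}\label{sec:init}

At $t=0$ the system \eqref{eq:ode} is a singular initial value problem of a
standard type \cite{EW00}. In our case Picard's method applies directly, and gives
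the local solutions considered in \cite{MNT}.

\begin{proposition}\label{prop:local}
For each $(f_0,h_0)\in\R^2$ there is a unique solution of \eqref{eq:ode} for
small $t>0$ with
\[
f=f_0t^{\nu-1}+O(t^\nu),\qquad f'=O(t^\nu),\qquad g=j+O(t^2),\qquad h=h_0+O(t).
\]
It defines a smooth connection on $P_j$ near the singular orbit. The set of
$(f_0,h_0)$ for which it exists up to a given time $t>0$ is open, and its value
at that time depends smoothly on $(f_0,h_0)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:FHN}(i), both $\dot a/c_0$ and $\dot a/c_3$ differ from
$1/(2t)$ by functions smooth at $t=0$. The functions $\dot a/c_1$, $\dot b/c_0$,
$\dot b/c_3$ and $\dot b/(tc_1)$ are smooth there. In particular
\[
\dot f=\frac{g-1}{2t}f+\cdots,\qquad \dot f'=-\frac{g+1}{2t}f'+\cdots,
\]
where the omitted terms are smooth, and linear in $(f,f')$. For
$w=(t^{1-\nu}f,\,t^{1-\nu}f',\,(g-j)/t,\,h)$ the problem becomes
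\[
\dot w+t^{-1}\Lambda w=N(t,w),\qquad \Lambda=\diag(0,j,1,0),\qquad
w(0)=w_0=(f_0,0,0,h_0),
\]
where $N$ is polynomial in $w$ with coefficients smooth in $t$. For continuous
$w$ this is equivalent to
\[
w(t)=w_0+t\,I_w(t),\qquad
I_w(t)=\int_0^1\sigma^\Lambda N(\sigma t,w(\sigma t))\,d\sigma.
\]
As $\|\sigma^\Lambda\|\le1$, the right-hand side is a contraction of the unit
ball about $w_0$ in $C^0([-t_0,t_0],\R^4)$ for small $t_0$, locally uniformly in
$w_0$. This gives existence, uniqueness and smooth dependence on $w_0$; beyond
$t_0$ the ODE is regular. The identity $\dot w=N(t,w)-\Lambda I_w$ shows
inductively that $w$ is smooth in $t$.

Since $c_1$ is even and $c_0(-t)=-c_3(t)$, the function $(v,u,g,k)(-t)$ solves
\eqref{eq:ode} whenever $(u,v,g,k)(t)$ does. Applying also \eqref{eq:gauge} if
$\nu$ is even, we see that $(w_1,-w_2,-w_3,w_4)(-t)$ solves the same problem as
$w(t)$, and so equals it. Therefore $f/t^{\nu-1}$, $f'/t^\nu$, $(g-j)/t^2$ and
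$h$ are smooth even functions of $t$, and hence smooth functions of $\zeta$.
Finally,
\[
t^{\nu-1}e^{\ii(j-1)\theta}=\zeta^{\nu-1},\qquad
t^\nu e^{\ii(j+1)\theta}=\zeta^\nu,\qquad
t^2d\theta=\tfrac12\operatorname{Im}(\bar\zeta\,d\zeta),
\]
so \eqref{eq:Apolar} is smooth across $\zeta=0$.
\end{proof}

\section{Solutions}\label{sec:sols}

From now on, a \emph{solution} is one of those in Proposition \ref{prop:local},
continued to its maximal interval of existence.

\subsection{Elementary Solutions}

When $f_0=0$ we have $u=v=0$, and the other two equations are linear. They give
the global abelian solutions
\[
g=\gab(t)=\frac{4jr_0^6}{(b+r_0^3)^2},\qquad k=h_0H(t),\qquad
H(t)=2\exp\int_0^t\Big(\frac{\dot b}{c_3}-\frac{\dot b}{c_0}\Big)>0.
\]
The one with $h_0=0$ is
\begin{equation}\label{eq:abelian}
\Aab=\frac{2jr_0^6}{(b+r_0^3)^2}\,E_3\otimes(e_3-e_3').
\end{equation}

On the cone, where $r_0=0$ and $a=b=\frac{\sqrt3}{54}t^3$, the constant
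$(u,v,g,k)=(\frac23,0,0,\frac23)$ satisfies \eqref{eq:ode}. It is the pull-back of
\[
A_\infty=\frac13\sum_{i=1}^3E_i\otimes(e_i+e_i').
\]
This is the nearly K\"ahler instanton, that is, the canonical connection of
$S^3\times S^3=\SU(2)^3/\SU(2)$ (see \cite{CH16}). Indeed, that connection is the
average of the three Maurer--Cartan forms, and $A_\infty$ is its restriction to
$\SU(2)^2\times\{1\}$.

\subsection{Solutions via a Shooting Argument}

\begin{theorem}\label{thm:main}
Let $j$ be odd. There are $\epsilon>0$ and an even Lipschitz function
$f_0\mapsto h_0(f_0)$ on $(-\epsilon,\epsilon)$, with $h_0(0)=0$, such that the
solution with initial data $(f_0,h_0(f_0))$ defines a smooth $\G$-invariant
$G_2$-instanton $A_{f_0}$ on $P_j$ over all of $M_{1,1}$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] $A_0=\Aab$, and $A_{f_0}$ depends continuously on $f_0$,
uniformly on compact subsets of $M_{1,1}$.
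\item[\textup{(ii)}] If $\pm f_0>0$, then
$(f,f',g,h)=(\pm\frac13,\pm\frac13,0,\frac13)+O(t^{-1/2})$ as $t\to\infty$. Thus
$A_{f_0}$ is asymptotic to $A_\infty$, up to the gauge transformation
\eqref{eq:gauge}.
\item[\textup{(iii)}] If $f_0\ne0$, then $A_{f_0}$ has holonomy $\SU(2)$, and its
curvature is $O(t^{-2})$ at infinity, hence bounded.
\item[\textup{(iv)}] Different values of $|f_0|$ give gauge inequivalent
connections.
\end{enumerate}
\end{theorem}

By the two symmetries it suffices to treat $j\ge1$ and $f_0\ge0$. In Stage 1 we
find a box which solutions can leave in only two ways. In Stage 2 we choose $h_0$
so that the solution stays inside. We then show that this choice is unique and
Lipschitz in $f_0$.

\subsubsection{Stage 1}

\begin{lemma}\label{lem:pos}
If $f_0>0$, then $u,v,g>0$ at every time $t>0$ at which the solution exists.
\end{lemma}

\begin{proof}
This holds for small $t$, since $u,v=f_0t^{\nu-1}+O(t^\nu)$ and $g(0)=j>0$. While
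it holds, the terms $gv$, $gu$ and $uv$ in \eqref{eq:ode} contribute positively,
by \eqref{eq:signs}. So each $x\in\{u,v,g\}$ satisfies $\dot x\ge\lambda(t)x$,
with $\lambda$ continuous on the whole open interval of existence. Hence none of
the three can be the first to vanish.
\end{proof}

Put $y=k-u$ and $z=(u,v,g,y)$. By Theorem \ref{thm:FHN}(ii), up to errors
$O(t^{-1})$ we have $t\dot a_i/c_0=1$ and $t\dot a_i/c_1=t\dot a_i/c_3=3$. So for
$t\ge1$ the system \eqref{eq:ode} reads
\begin{equation}\label{eq:end}
\begin{aligned}
t\dot u&=(2-3u-3y)u+gv+R_1,&\qquad t\dot g&=6uv-6g+R_3,\\
t\dot v&=(3u+3y-6)v+3ug+R_2,& t\dot y&=(2+3u)y+v^2-gv+R_4,
\end{aligned}
\end{equation}
where $R_1,\dots,R_4$ are quadratic polynomials in $z$ with coefficients
$O(t^{-1})$. Define
\[
\delta=\delta(t)=t^{-1/2},\qquad
B_t=\{z:\ 0\le u\le\tfrac34,\ \ 0\le v,g\le\delta,\ \ |y|\le\delta\}.
\]

\begin{lemma}\label{lem:box}
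The following holds for all large $T$. Suppose that a solution with $f_0\ge0$
satisfies
\begin{equation}\label{eq:strict}
u<\tfrac34,\qquad v<\delta,\qquad g<\delta
\end{equation}
at time $T$, and that $|y|\le\delta$ on $[T,t_1]$. Then $z(t)\in B_t$ on
$[T,t_1]$. If $|y(t_1)|=\delta(t_1)$, then $|y|>\delta$ immediately after $t_1$.
\end{lemma}

\begin{proof}
We know that $u,v,g\ge0$. Note that $t\dot\delta=-\frac12\delta$, and that
$R_1,\dots,R_4=O(\delta^2)$ uniformly on $B_t$. For $z\in B_t$ and large $t$,
\eqref{eq:end} gives
\begin{align*}
u=\tfrac34\quad&\Longrightarrow\quad t\dot u=-\tfrac3{16}+O(\delta)<0,\\
v=\delta\quad&\Longrightarrow\quad
 t\dot v\le(6u-6)\delta+O(\delta^2)\le-\tfrac32\delta+O(\delta^2)<t\dot\delta,\\
g=\delta\quad&\Longrightarrow\quad
 t\dot g\le(6u-6)\delta+O(\delta^2)\le-\tfrac32\delta+O(\delta^2)<t\dot\delta,\\
y=\pm\delta\quad&\Longrightarrow\quad \pm t\dot y\ge2\delta+O(\delta^2)>0.
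\end{align*}
By the first three lines, there is no first time in $[T,t_1]$ at which
\eqref{eq:strict} fails. The fourth line gives the last claim.
\end{proof}

\subsubsection{Stage 2}

Fix a large $T$ as in Lemma \ref{lem:box}. Since $\gab=O(t^{-6})$, we may assume
that $\gab(T)<\delta(T)$. Call $(f_0,h_0)$ \emph{trapped} if its solution exists
for all time and $z(t)\in B_t$ for all $t\ge T$. For example, $(0,0)$ is trapped,
by Lemma \ref{lem:box}.

Let $Z(f_0,h_0)=z(T)$ and $\eta=2\delta(T)/H(T)$. For the abelian solutions,
\begin{equation}\label{eq:Z}
Z(0,h_0)=\big(0,\,0,\,\gab(T),\,h_0H(T)\big).
\end{equation}
By Proposition \ref{prop:local} and compactness, there is therefore an
$\epsilon\in(0,1)$ such that $Z$ is defined and smooth on the rectangle
$Q=[0,\epsilon]\times[-\eta,\eta]$, satisfies \eqref{eq:strict} there, and has
$\pm y(T)>\delta(T)$ on the side $h_0=\pm\eta$.

\begin{lemma}\label{lem:shoot}
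For every $f_0\in[0,\epsilon]$ there is an $h_0\in[-\eta,\eta]$ such that
$(f_0,h_0)$ is trapped.
\end{lemma}

\begin{proof}
Let $I_\pm$ be the set of $h_0\in[-\eta,\eta]$ for which the solution exists up
to some time $t_1\ge T$ with
\[
\pm y(t_1)>\delta(t_1)\qquad\text{and}\qquad \pm y>-\delta\ \text{ on }[T,t_1].
\]
These two sets are disjoint, they are open by continuous dependence, and
$\pm\eta\in I_\pm$. As $[-\eta,\eta]$ is connected, some $h_0$ lies in neither.
For this $h_0$ we have $|y(T)|\le\delta(T)$. If there were a first time
$t_1\ge T$ with $|y|=\delta$, Lemma \ref{lem:box} would put $h_0$ in $I_+$ or
$I_-$. So $|y|<\delta$, and hence $z(t)\in B_t$, for as long as the solution
exists. Being bounded, it exists for all time.
\end{proof}

\subsubsection{Parameterisation by \texorpdfstring{$f_0$}{f0}}

We write $\Delta$ for the difference of a quantity between two solutions, and use
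the maximum norm on $\R^4$.

\begin{lemma}\label{lem:lip}
If $T$ is chosen large enough, and then $\epsilon$ small enough, there is a
constant $C$ such that any two trapped points of $Q$ satisfy
$|\Delta h_0|\le C|\Delta f_0|$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:end} is quadratic in $z$. Hence
$t\,\Delta\dot z=J\Delta z$, where $J$ is its Jacobian at the midpoint
$\bar z\in B_t$ of the two solutions. We have
\[
J=(2+3\bar u)\,\mathrm{Id}+L+S,\qquad
L=\begin{pmatrix}
-9\bar u&0&0&-3\bar u\\
0&-8&3\bar u&0\\
0&6\bar u&-8-3\bar u&0\\
0&0&0&0
\end{pmatrix},\qquad \|S\|\le C_1t^{-1/2},
\]
with $C_1$ independent of $T$ and of the solutions. The function
$\xi(t)=\Delta z(t)\exp\big(-\int_T^t(2+3\bar u)\,d\sigma/\sigma\big)$ satisfies
$t\dot\xi=(L+S)\xi$, and tends to zero because $\Delta z$ is bounded.

In each row of $L$, the diagonal entry plus the absolute values of the other
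entries is at most zero. Looking at a component of $\xi$ of largest modulus, we
see that the right derivative of $|\xi|$ is at most $C_1t^{-3/2}|\xi|$. Thus
$|\xi|\le e^\mu|\Delta z(T)|$, where $\mu=2C_1T^{-1/2}$. The last row of $L$
vanishes, so
\[
|\Delta y(T)|=\Big|\int_T^\infty\dot\xi_4\,dt\Big|\le\mu e^\mu|\Delta z(T)|.
\]
Take $T$ so large that $\mu e^\mu<1$. Then
$|\Delta y|\le\max(|\Delta u|,|\Delta v|,|\Delta g|)$ at time $T$.

By \eqref{eq:Z}, for small $\epsilon$ the derivative $\partial Z/\partial h_0$ is
within $\frac13H(T)$ of $(0,0,0,H(T))$ throughout $Q$. With
$C_2=\max_Q|\partial Z/\partial f_0|$, the last inequality gives
\[
\tfrac23H(T)|\Delta h_0|-C_2|\Delta f_0|
\le\tfrac13H(T)|\Delta h_0|+C_2|\Delta f_0|.\qedhere
\]
\end{proof}

By Lemmas \ref{lem:shoot} and \ref{lem:lip}, the trapped points of $Q$ form the
graph of a Lipschitz function $h_0(f_0)$ with $h_0(0)=0$. We extend it evenly,
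using \eqref{eq:gauge}. Propositions \ref{prop:ode} and \ref{prop:local} now give
the instantons $A_{f_0}$. Part (i) of Theorem \ref{thm:main} follows from
\eqref{eq:Apolar} and the continuous dependence of $w$ on $(f_0,h_0)$.

\subsection{Asymptotics of the solutions}

It remains to prove (ii)--(iv). Consider a trapped solution with $f_0>0$. By
definition $v,g,y=O(t^{-1/2})$, so only $u$ needs attention. Dropping the
positive term $gv$ from the first equation of \eqref{eq:ode} gives
\[
t\dot u\ge\big(2-3u+O(t^{-1/2})\big)u.
\]
So for large $t$ we have $t\dot u\ge\frac14u$ whenever $u\le\frac12$. Since $u>0$
by Lemma \ref{lem:pos}, it follows that $u\ge\frac12$ from some time $t_1$
onwards. By \eqref{eq:end},
\[
t\frac{d}{dt}\big(u-\tfrac23\big)=-3u\big(u-\tfrac23\big)+O(t^{-1/2}),
\]
and $3u\ge\frac32$ for $t\ge t_1$. Hence, for some constant $C$,
\[
\big|u(t)-\tfrac23\big|\le(t_1/t)^{3/2}
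+C\int_{t_1}^t(\sigma/t)^{3/2}\sigma^{-3/2}\,d\sigma=O(t^{-1/2}).
\]
Thus $(u,v,g,k)=(\frac23,0,0,\frac23)+O(t^{-1/2})$, which is (ii).

Since $z$ is bounded, \eqref{eq:end} gives $\dot z=O(t^{-1})$. The metric is AC,
so $|e_i^\pm|=O(t^{-1})$, and \eqref{eq:curv} gives $|F_A|=O(t^{-2})$. The
coefficient of $e_l^-e_m^-$ in $F_A$ is $(v_lv_m-u_i)E_i$, which tends to
$-\frac23E_i$. For large $t$ the values of the curvature therefore span $\su(2)$,
so the holonomy is $\SU(2)$. This proves (iii).

Finally, the coefficient of $e_1^+e_2^-$ in $F_A$ is $(uv-g)E_3$, so the function
$|uv-g|$ is gauge invariant. Near $t=0$ we have $uv-g<0$, because $|f_0|<1$. The
equation for $\dot g$ and the value $g(0)=j$ then determine $g$ near $t=0$. They
therefore determine $uv=f_0^2t^{2\nu-2}+O(t^{2\nu-1})$, and with it $|f_0|$. This
proves (iv), and Theorem \ref{thm:main} follows. \qed

\end{document}
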